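\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Vg}{\mathcal{V}_{(\fg,\fg_{\0})}}
\newcommand{\Vr}{\mathcal{V}^{\mathrm{rank}}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\atyp}{\operatorname{atyp}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Supp}{\operatorname{Supp}}
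\newcommand{\re}{\operatorname{Re}}
\newcommand{\DS}{\operatorname{DS}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{subsection}

\begin{document}
\title[Support Varieties for Arbitrary Simple Supermodules]{Support Varieties for Arbitrary Simple Supermodules of General Linear and Orthosymplectic Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boe, Kujawa and Nakano proved that the support variety of a finite dimensional simple $\gl(m|n)$-supermodule of atypicality $k$ is an affine space of dimension $k$, and Kujawa proved the same for the orthosymplectic Lie superalgebras. In this paper the hypothesis of finite dimensionality is removed for both families. For every simple supermodule, and more generally for every supermodule with primitive annihilator, we determine the annihilator of the relative self-extension algebra in the cohomology ring. It is a prime ideal which depends only on the atypicality. A rank variety description and a tensor product formula are also obtained.
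\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\fg=\fg_{\0}\oplus\fg_{\1}$ be a basic classical Lie superalgebra over $\C$. In \cite{BKN1} Boe, Kujawa and Nakano used the finitely generated ring $R=\HH^{\bullet}(\fg,\fg_{\0};\C)$ to attach support varieties to finite dimensional supermodules. They conjectured that for a simple supermodule the dimension of these varieties is the atypicality. The main theorem of their second paper \cite[Theorem 4.8.1]{BKN2} confirms this for $\gl(m|n)$. If $L$ is finite dimensional and simple of atypicality $k$, then $\Vg(L)\cong\mathbb{A}^{k}$, and the rank variety of $L$ over the detecting subalgebra is the union of the $k$-dimensional coordinate subspaces. Kujawa \cite{Kuj} obtained the orthosymplectic analogue, following Serganova's work \cite{Ser} on the Kac--Wakimoto conjecture \cite{KW}. The comparison with rank varieties for all finite dimensional supermodules was carried out in \cite{LNZ,GGNW}.

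\subsection{} Neither side of the conjecture needs finite dimensionality. The ring $R$ acts on $\Ext^{\bullet}_{(\fg,\fg_{\0})}(M,M)$ for any supermodule $M$, and any simple supermodule has a central character, hence an atypicality. The proofs in \cite{BKN2,Kuj}, however, rest on equivalences with a principal block of smaller rank. These have no general counterpart: already the category $\cO$ of $\gl(3|1)$ has infinitely many inequivalent blocks \cite{CS}.

Let $\fg$ be general linear or orthosymplectic, of defect $r$. Then $R=\C[\zeta_1,\dots,\zeta_r]$ for the generators listed in Section~\ref{SS:ring}. Our main result, Theorem~\ref{T:main}, states that for \emph{every} simple $\fg$-supermodule $L$ of atypicality $k$,
\[
\operatorname{Ann}_R\Ext^{\bullet}_{(\fg,\fg_{\0})}(L,L)=(\zeta_{k+1},\dots,\zeta_r),
\qquad\text{so that}\qquad \Vg(L)\cong\mathbb{A}^k .
\]
The supermodule need not be a weight module, and its central character may be singular or nonintegral. The description of the rank variety extends as well. In fact it is enough that the annihilator of $L$ in $U(\fg)$ be primitive. Having a central character is not enough, since atypical Kac supermodules have trivial support \cite[Corollary 3.3.1]{BKN2}. The three exceptional families of Lie superalgebras are not treated here.

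The closest earlier work on infinite dimensional supermodules concerns the Duflo--Serganova functor \cite{DS,GHSS} rather than relative cohomology. Coulembier and Serganova \cite{CS} studied associated varieties and complexity in $\cO$, and Schmidt \cite{Sch} proved a Kac--Wakimoto theorem for unitarizable supermodules.

\subsection{} Section~\ref{S:char} is preparatory. It expresses simple highest weight characters through the Kazhdan--Lusztig theory of ordinary Lie algebras. For $\gl(m|n)$ this is essentially contained in \cite{BLW,CLW2,CMW}, and for integer and half-integer orthosymplectic weights the characters were found in \cite{BW,Bao}. We need all weights and several Borel subalgebras, so a proof is included. Its method, super duality combined with odd reflections, is due to Cheng, Lam and Wang \cite{CLW1,CLW2}.

In Section~\ref{S:vanish} we deduce a nonvanishing property of characters, of Kac--Wakimoto type, and convert it by a trace argument into a lower bound for support varieties. Section~\ref{S:prim} leaves the category $\cO$. There Losev's theory of Harish-Chandra bimodules \cite{Lo} is used to transfer the lower bound to any supermodule with the same annihilator. The upper bound is obtained by factoring a central element through Schur functors, to which \cite{BKN2} applies. The main theorem is assembled in Section~\ref{S:main}.

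\section{Notation}

\subsection{Roots and Weights} Throughout, $\fg$ is $\gl(m|n)$ or $\osp(2m+\iota|2n)$ with $\iota\in\{0,1\}$, and $r=\min(m,n)$. The natural supermodule is $V$, and $G_{\0}$ is $GL(m)\times GL(n)$ or $SO(2m+\iota)\times Sp(2n)$. We refer to \cite{Mu2} for the structure theory.

The dual $\fh^*$ of the Cartan subalgebra has the orthogonal basis $\varepsilon_1,\dots,\varepsilon_m,\delta_1,\dots,\delta_n$, with $(\varepsilon_i,\varepsilon_i)=1$ and $(\delta_j,\delta_j)=-1$. Let $\Lambda$ be the lattice it spans. The \emph{entries} of $\nu\in\fh^*$ are the numbers $(\nu,\varepsilon_i)$ and $(\nu,\delta_j)$. The isotropic roots are $\pm(\varepsilon_i-\delta_j)$ and, for $\osp$, also $\pm(\varepsilon_i+\delta_j)$. An \emph{isotropic set} is a set of isotropic roots, no two of which involve a common basis vector.

An \emph{ordering} $\fb$ is a shuffle $e_1,\dots,e_{m+n}$ of the sequences $(\varepsilon_i)$ and $(\delta_j)$. It defines a Borel subalgebra, for which a root is positive when its first nonzero coordinate is positive. The even part of this Borel subalgebra does not depend on $\fb$. If $\sigma_i=(e_i,e_i)$, then the Weyl vector satisfies
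\begin{equation}\label{E:rho}
(\rho_{\fb},e_i)=\sum_{j>i}\sigma_j+\frac{\sigma_i-1}{2}+\text{const},
\end{equation}
where the constant is $\iota/2$ for $\osp$. We write $\Delta_{\fb}(\lambda)$ and $L_{\fb}(\lambda)$ for the Verma and the simple supermodule of highest weight $\lambda-\rho_{\fb}$. The weight spaces of $L_{\fb}(\lambda)$ are homogeneous, so it is also simple as an ungraded module.

\subsection{Atypicality}\label{SS:atyp} The \emph{class} $[a]$ of $a\in\C$ is $\{a\}$ for $\gl$ and $\{\pm a\}$ for $\osp$. In the free abelian group on the classes put
\[
\core(\nu)=\sum_i[(\nu,\varepsilon_i)]-\sum_j[(\nu,\delta_j)].
\]
The \emph{atypicality} $\atyp(\nu)$ is the largest size of an isotropic set orthogonal to $\nu$. It is the number of cancellations in this sum, so it is determined by the core.

The Harish-Chandra homomorphism is injective on the center $Z(\fg)$ of $U(\fg)$. For each $d\ge1$ (even, in the case of $\osp$) some element of $Z(\fg)$ acts on every $\Delta_{\fb}(\nu)$ by
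\begin{equation}\label{E:power}
p_d(\nu)=\sum_i(\nu,\varepsilon_i)^d-\sum_j(\nu,\delta_j)^d ;
\end{equation}
see \cite[Chapter 13]{Mu2}. Hence the central character of $\Delta_{\fb}(\nu)$ determines $\core(\nu)$ and $\atyp(\nu)$.

An ideal of $U(\fg)$ is \emph{primitive} if it is the annihilator of a simple supermodule. By Musson's theorem \cite{Mu1}, \cite[Chapter 15]{Mu2}, every primitive ideal is the annihilator of some $L_{\fb}(\lambda)$. If $M$ has this annihilator, we set $\atyp(M)=\atyp(\lambda)$.

\subsection{Relative Cohomology and Support Varieties} For any supermodule $M$, the group $\HH^{\bullet}(\fg,\fg_{\0};M)$ is the cohomology of the complex of $\fg_{\0}$-equivariant polynomial maps $\varphi:\fg_{\1}\to M$, with $(d\varphi)(y)=y\,\varphi(y)$. Up to normalization this is the complex of \cite[Section 2]{BKN1}. In particular $R=\C[\fg_{\1}]^{G_{\0}}$. One has $\Ext^{\bullet}_{(\fg,\fg_{\0})}(M,M)=\HH^{\bullet}(\fg,\fg_{\0};\End_{\C}M)$, and we put
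\[
I(M)=\operatorname{Ann}_R\Ext^{\bullet}_{(\fg,\fg_{\0})}(M,M),\qquad \Vg(M)=\operatorname{MaxSpec}(R/I(M)).
\]

Let $\cE(M)\subseteq\End_{\C}M$ be the sum of the finite dimensional $\operatorname{ad}\fg_{\0}$-submodules which integrate to rational $G_{\0}$-modules. This is a superalgebra containing the image of $U(\fg)$, and $G_{\0}$ acts on it by automorphisms. Every cochain with values in $\End_\C M$ takes its values in $\cE(M)$. Thus $\zeta\in I(M)$ if and only if there is an equivariant polynomial map $a:\fg_{\1}\to\cE(M)_{\1}$ with
\begin{equation}\label{E:homotopy}
y\,a(y)+a(y)\,y=\zeta(y)\operatorname{id}_M\qquad(y\in\fg_{\1}).
\end{equation}
Indeed, \eqref{E:homotopy} says that $\zeta\cdot\operatorname{id}_M$ is a coboundary, and it gives $\zeta\varphi=d(a\varphi)$ for each cocycle $\varphi$. For the same reason $I(M)$ annihilates $\HH^{\bullet}(\fg,\fg_{\0};M\otimes F)$ for every supermodule $F$, and $I(M)\subseteq I(M')$ whenever $M'$ is a direct summand of $M\otimes F$.

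\subsection{The Cohomology Ring and Rank Varieties}\label{SS:ring} For $y\in\fg_{\1}$ let $\gamma_j(y)$ be the $j$th elementary symmetric function of the eigenvalues of $y^2$ on $V_{\0}$. For $1\le j\le r$ put $\zeta_j=\gamma_j$ for $\gl$ and $\zeta_j=\gamma_{2j}$ for $\osp$. There is one exception: for $\osp(2m|2n)$ with $m\le n$, we let $\zeta_m(y)$ be the Pfaffian of $y^2|_{V_{\0}}$. Then $R$ is the polynomial ring $\C[\zeta_1,\dots,\zeta_r]$ (cf.\ \cite[Section 8]{BKN1}).

Fix root vectors $x_\alpha$. For an isotropic set $S$ let $\fe_S$ be the space with basis $x_\alpha+x_{-\alpha}$, $\alpha\in S$. If $x\in\fe_S$ has coordinates $t_\alpha$, then the nonzero eigenvalues of $x^2$ on $V_{\0}$ are, up to fixed scalars, the nonzero $t_\alpha^2$ (for $\gl$) or $\pm t_\alpha^2$ (for $\osp$). Therefore
\begin{equation}\label{E:kernel}
\ker\bigl(R\to\C[\fe_S]\bigr)=(\zeta_{|S|+1},\dots,\zeta_r).
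\end{equation}
Moreover $\zeta_j(x)\neq0$ if $x$ has exactly $j\geq 1$ nonzero coordinates.

The odd part of the detecting subalgebra is $\fe_{\1}=\fe_S$ for $S=\{\varepsilon_{m+1-t}-\delta_t\mid 1\le t\le r\}$. Define
\[
\Vr(M)=\{x\in\fe_{\1}\mid xa+ax\ne\operatorname{id}_M\text{ for all }a\in\cE(M)\}.
\]
Suppose that $M\ne 0$ is finite dimensional and semisimple over $\fg_{\0}$. For $x\ne0$ the equation $xa+ax=\operatorname{id}_M$ is then solvable exactly when $M$ is projective over the subalgebra $\langle x\rangle$ generated by $x$. So in this case $\Vr(M)$ is the rank variety of \cite{BKN1,BKN2}.

\section{Characters of Simple Highest Weight Supermodules}\label{S:char}

\subsection{Verma Expansions}\label{SS:verma} Put $D_0=\prod(e^{\beta/2}-e^{-\beta/2})$ and $D_1=\prod(e^{\beta/2}+e^{-\beta/2})$, the products being over the even and the odd positive roots respectively. They do not depend on the ordering, and $\ch\Delta_{\fb}(\nu)=e^\nu D_1/D_0$. Write
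\[
\ch L_{\fb}(\lambda)=\sum_\nu c_{\fb}(\nu,\lambda)\ch\Delta_{\fb}(\nu),\qquad f_{\fb}(\lambda)=\sum_\nu c_{\fb}(\nu,\lambda)e^\nu ,
\]
and let $\Supp_{\fb}(\lambda)=\{\nu\mid c_{\fb}(\nu,\lambda)\ne0\}$. Every $\nu$ in this set satisfies $\nu\le\lambda$ and $\core(\nu)=\core(\lambda)$. Since $L_{\fb}(\lambda)$ lies in the category $\cO$ of $\fg_{\0}$, the sum $P=D_0\ch L_{\fb}(\lambda)$ is finite. The series $f_{\fb}(\lambda)$ is the expansion of $P/D_1$ in the $e^{-\beta}$ with $\beta$ positive.

Suppose that $\varepsilon_i$ immediately precedes $\delta_j$ in $\fb$. Let $\alpha=\varepsilon_i-\delta_j$, and let $\fb'$ be the ordering with these two vectors exchanged. Then $L_{\fb}(\lambda)=L_{\fb'}(\lambda')$ up to parity, where $\lambda'=\lambda+\alpha$ if $(\lambda,\alpha)=0$ and $\lambda'=\lambda$ otherwise. The two positive systems differ only in $\pm\alpha$, so $(1+e^{-\alpha})f_{\fb}(\lambda)=(1+e^{-\alpha})f_{\fb'}(\lambda')$. In other words, for each $\nu$,
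\begin{equation}\label{E:odd}
(-1)^p\bigl(c_{\fb}(\nu+p\alpha,\lambda)-c_{\fb'}(\nu+p\alpha,\lambda')\bigr)\quad\text{is independent of }p\in\Z .
\end{equation}

\subsection{Kazhdan--Lusztig Theory}\label{SS:KL} In this subsection and the next we take $n=0$, so that $\fg$ is a general linear or orthogonal Lie algebra, and we omit $\fb$. Let $W_\mu$ be the integral Weyl group of a weight $\mu$. Write $\mu=w\mu^-$, with $\mu^-$ antidominant and $w\in W_\mu$ of minimal length. The length of $w$ is the number $l(\mu)$ of positive integral roots $\beta$ with $(\mu,\beta)>0$. The Kazhdan--Lusztig formula for arbitrary weights \cite{Hum,Soe} reads
\begin{equation}\label{E:KL}
f(\mu)=\sum_{x\in W_\mu}(-1)^{l(w)-l(x)}P_{x,w}(1)\,e^{x\mu^-}.
\end{equation}
The right side is zero if $w$ is not minimal. We need two standard consequences.

\begin{itemize}
\item[(K1)] $(-1)^{l(\mu)+l(\nu)}c(\nu,\mu)\ge0$.
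\item[(K2)] Let $s$ be the reflection in a simple root $\beta$. If $(\mu,\beta^\vee)\notin\Z$, then $sf(\mu)=f(s\mu)$. If $(\mu,\beta^\vee)\in\Z_{>0}$, then $sf(\mu)=-f(\mu)$. Otherwise $sf(\mu)-f(\mu)=\sum m_\kappa f(\kappa)$ with $m_\kappa\in\Z_{\ge0}$, where $\kappa$ runs over the elements of $W_\mu\mu$ with $(\kappa,\beta)>0$ and $l(\kappa)\not\equiv l(\mu)\pmod 2$.
\end{itemize}
Here (K1) is the nonnegativity of parabolic Kazhdan--Lusztig polynomials \cite{KT}. The integral cases of (K2) are the multiplication rule for the Kazhdan--Lusztig basis at $q=1$. In the nonintegral case $s$ identifies the positive integral roots of $\mu$ and $s\mu$. Note that if $\beta$ is integral, then by (K2) any combination $v$ of the $f(\kappa)$ with $sv=-v$ involves only $\kappa$ with $(\kappa,\beta)>0$.

\begin{lemma}\label{L:delete} Let $T\geq 0$. Suppose that $\mu$ and $\nu$ agree at every position where one of them has an entry $a$ with $|\re a|>T$. Then deleting these positions does not change $c(\nu,\mu)$.
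\end{lemma}

\begin{proof} Let $\xi(\mu)$ be obtained by applying $u\mapsto\operatorname{sign}(u)\max(|u|-T,0)$ to the real parts of the entries of $\mu$. This function is odd and nondecreasing. Hence $\xi$ commutes with the Weyl group, and $\xi(\mu^-)$ is antidominant for the integral root system. Its stabilizer in $W_\mu$ is therefore a standard parabolic subgroup $W'$, which contains the stabilizer of $\mu^-$.

Write $w=dw'$, with $d$ minimal in $wW'$. The terms of \eqref{E:KL} with $\xi(x\mu^-)=\xi(\mu)$ are those with $x=dx'$ and $x'\in W'$, and one has $P_{dx',dw'}=P_{x',w'}$. Since $\xi(\nu)=\xi(\mu)$, the number $c(\nu,\mu)$ is given by \eqref{E:KL} for the system of integral roots orthogonal to $\xi(\mu)$. This system is the product of the integral roots on the retained positions and a system on the deleted positions which is orthogonal to $\mu$. The second factor contributes $1$.
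\end{proof}

\subsection{Moving an Entry Past a Block}\label{SS:swap} Fix $N+1\ge3$ adjacent positions and a set $\II=\{a_0,a_0+1,\dots,a_0+N\}$. For $a,b\in\II$ let $\langle a,b\rangle$ be the filling of these positions by $a$, followed by $\II\setminus\{b\}$ in decreasing order. Let $\sigma$ be the permutation which moves the first of the positions to the end, and put $\langle a,b\rangle'=\sigma\langle a,b\rangle$. A sum of exponentials is \emph{alternating} if the symmetric group $\Sigma_{N+1}$ of these positions acts on it by the sign.

The next lemma is an instance of the way longest elements act on cell modules (cf.\ \cite{Mat}). We give a direct proof.

\begin{lemma}\label{L:swap} Let $\mu$ have filling $\langle a,b\rangle$, with $a\neq a_0+N$. Define $\mu'$ by replacing this filling by $\langle a,b\rangle'$ if $a\ne b$, and by $\langle a+1,a+1\rangle'$ if $a=b$. Then $\sigma f(\mu)-f(\mu')$ is alternating.
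\end{lemma}

\begin{proof} Let $\beta_1,\dots,\beta_N$ and $s_1,\dots,s_N$ be the simple roots and reflections of $\Sigma_{N+1}$. Let $K$ be the span of the elements $(-1)^{l(\kappa)}f(\kappa)$, $\kappa\in W_\mu\mu$, modulo alternating elements. By (K2) their nonzero images form a basis of $K$, in which $1-s_i$ has a nonnegative integer matrix. The subspace $K_i$ on which $s_j=-1$ for all $j\ne i$ is spanned by the basis elements such that $(\kappa,\beta_j)>0$ exactly for $j\ne i$. Let $K_i^+$ be the monoid they generate.

Twist the action on $K$ by the sign. A nonzero $v_1\in K_1$ then generates a quotient of the permutation module which has no invariants. This is the reflection representation, with $v_1$ as first fundamental weight. The fundamental weights $v_i\in K_i$ satisfy, for the untwisted action,
\[
(1-s_i)v_i=v_{i-1}+v_{i+1},\qquad v_0=v_{N+1}=0,\qquad \sigma v_1=\pm v_N .
\]
The $K_i$ are spanned by disjoint parts of the basis. So if $v_1\in K_1^+$, induction gives $v_i\in K_i^+$ for all $i$. Likewise $v_N\in K_N^+$ implies $v_1\in K_1^+$. The linear isomorphism $v_1\mapsto v_N$ thus maps $K_1^+$ onto $K_N^+$, and hence basis to basis. Therefore $\sigma f(\mu)\equiv\pm f(\kappa)$ modulo alternating elements, for some $f(\kappa)$ which is not alternating.

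To identify $\kappa$ and the sign, let $\fl$ be the Levi subalgebra with simple roots $\beta_i$. Decompose both sides according to cosets of the root lattice of $\fl$. The highest components which are not alternating are $\sigma f_{\fl}(\mu)$ and $\pm f_{\fl}(\kappa)$. So it suffices to prove $\sigma f_{\fl}(\mu)\equiv f_{\fl}(\mu')$.

Let $A_{a,b}$ be the alternation of the exponential with filling $\langle a,b\rangle$ over the last $N$ positions. If $a\ne b$, the parabolic Verma modules involved are alone in their blocks. Hence $f_{\fl}(\mu)=A_{a,b}$ and $f_{\fl}(\mu')=\sigma A_{a,b}$. If $a=b$, the parabolic block is the regular block attached to projective space. In it each parabolic Verma module except the lowest has two consecutive composition factors. Hence
\[
f_{\fl}(\mu)=\sum_{t\in\II,\ t\le a}(-1)^{a-t}A_{t,t},\qquad f_{\fl}(\mu')=\sum_{t\in\II,\ t>a}(-1)^{t-a-1}\sigma A_{t,t}.
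\]
The difference $\sigma f_{\fl}(\mu)-f_{\fl}(\mu')=\sum_{t\in\II}(-1)^{a-t}\sigma A_{t,t}$ is alternating.
\end{proof}

\subsection{Comparison with Lie Algebras} We return to arbitrary $n$ and fix an ordering $\fb$. Let $T\ge2$, and suppose that all entries of $\nu$ satisfy $|\re a|\le T$. List the entries in the order $\fb$, and replace each $\delta$-entry $b$ by the \emph{block}
\[
\{a\in b+\Z\mid |\re a|\le T\}\setminus\{b\},
\]
written in decreasing order. We regard the resulting sequence $\nu^T$, say of length $M$, as a weight of $\gl(M)$ if $\fg=\gl(m|n)$, and of $\so(2M+\iota)$ otherwise.

\begin{prop}\label{P:compare} Let $\nu\in\lambda+\Lambda$, and let $T$ be such that $\nu^T$ and $\lambda^T$ are defined. Then $c_{\fb}(\nu,\lambda)=c(\nu^T,\lambda^T)$.
\end{prop}

\begin{proof} By Lemma~\ref{L:delete} the right side does not depend on $T$; call it $\bar c_{\fb}(\nu,\lambda)$. We use induction on $n$, and then on the position of $\delta_1$. For $n=0$ there is nothing to prove.

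\smallskip
\emph{Case 1: $\delta_1$ is not first.} Let $\varepsilon_i$ be its predecessor, and take $\alpha,\fb',\lambda'$ as in Section~\ref{SS:verma}. We claim that \eqref{E:odd} holds for $\bar c$. If $(\lambda,\alpha)\notin\Z$, then $\bar c_{\fb}=\bar c_{\fb'}$ by the nonintegral case of (K2). Otherwise take $T$ large. By Lemma~\ref{L:swap}, the difference $\bar c_{\fb}(\nu,\lambda)-\bar c_{\fb'}(\nu,\lambda')$ is the coefficient of an alternating element at a weight with filling $\langle a,b\rangle'$, where $a=(\nu,\varepsilon_i)$ and $b=(\nu,\delta_1)$. If $a\ne b$, this filling has a repeated entry and the coefficient is zero. If $a=b$, then replacing $\nu$ by $\nu+\alpha$ transposes two entries and changes the sign. This proves the claim.

By induction $c_{\fb'}=\bar c_{\fb'}$, so $(-1)^p(c_{\fb}-\bar c_{\fb})(\nu+p\alpha,\lambda)$ is independent of $p$. For $p\gg0$ the coordinates of $\lambda-\nu-p\alpha$ up to $\varepsilon_i$ have negative sum. The corresponding initial sum for $\lambda^T-(\nu+p\alpha)^T$ is the same number. Since initial sums of positive roots are nonnegative, both coefficients vanish for such $p$. Hence $c_{\fb}=\bar c_{\fb}$.

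\smallskip
\emph{Case 2: $\delta_1$ is first.} Let $N$ be the length of its block. Enlarge $\fg$ to a superalgebra $\tilde\fg$ of the same kind by adding basis vectors $\varepsilon'_1,\dots,\varepsilon'_N$ in front. Let $\fg^\flat\subset\tilde\fg$ be obtained by omitting $\delta_1$. Consider the standard parabolic subalgebra of $\tilde\fg$ with Levi factor $\gl(Y)\oplus\fh'$. Here $Y=\C^{N|1}$ has weights $\varepsilon'_i,\delta_1$, and $\fh'$ belongs to the remaining coordinates.

Fix $d\in\C$. For a partition $\pi$ and $\eta\in(\fh')^*$, let $\tilde\Delta(\pi,\eta)$ be induced from the Schur functor $S_\pi(Y^*)$, twisted by $d\cdot\operatorname{str}$ and by $\eta$. As a $\gl(Y)$-supermodule the opposite nilradical is a sum of summands of tensor powers of $Y^*$. These powers are direct sums of the simple supermodules $S_\pi(Y^*)$ \cite{BR}. So the simple quotient $\tilde L$ of $\tilde\Delta((1^p),\eta)$, where $0\le p\le N$, has a locally finite expansion
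\begin{equation}\label{E:tilde}
\ch\tilde L=\sum\tilde c(\pi,\eta')\ch\tilde\Delta(\pi,\eta').
\end{equation}
In all weights which occur, the $\varepsilon'_i$-coordinates lie in $d-\Z_{\geq0}$ and the $\delta_1$-coordinate lies in $-d-\Z_{\geq0}$.

Keep in \eqref{E:tilde} only the weights whose $\varepsilon'_i$-coordinates all equal $d$. This is the top eigenspace of an element of the Cartan subalgebra with centralizer $\gl(N)\oplus\fg$. Therefore $\tilde L$ yields a simple $\fg$-supermodule, with highest weight $(-d-p)\delta_1+\eta$. The term $\tilde\Delta(\pi,\eta')$ yields the Verma supermodule of highest weight $(-d-q)\delta_1+\eta'$ if $\pi=(1^q)$, and zero otherwise.

Keep instead the weights with $\delta_1$-coordinate $-d$. In the same way $\tilde L$ yields the simple $\fg^\flat$-supermodule of highest weight $(d^{N-p},(d-1)^p;\eta)$, where exponents denote repetition. The term $\tilde\Delta(\pi,\eta')$ yields the parabolic Verma supermodule, relative to $\gl(N)$, of highest weight $(d-\pi_N,\dots,d-\pi_1;\eta')$, or zero if $\pi$ has more than $N$ rows.

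Thus for $q\le N$ the number $\tilde c((1^q),\eta')$ is a Verma coefficient both for $\fg$ and for $\fg^\flat$. Now add the Weyl vectors \eqref{E:rho}. For $\gl$ we may take the constant there to be zero, since shifting all entries of $\nu$ and $\lambda$ by one number does not change the coefficient. For a suitable $a_0$, the $\delta_1$-entry becomes $a_0+q$ and the $\varepsilon'$-entries become $\{a_0,\dots,a_0+N\}\setminus\{a_0+q\}$. By the choice of $d$ we can prescribe $a_0$. So replacing the $\delta_1$-entries of $\nu$ and $\lambda$ by their blocks does not change the coefficient. The induction hypothesis for $\fg^\flat$ completes the proof.
\end{proof}

\subsection{Two Consequences of Positivity} Proposition~\ref{P:compare} will be used only through the following lemmas.

\begin{lemma}\label{L:tail} Let $\alpha=\varepsilon_i-\delta_j$, where $\varepsilon_i$ immediately precedes $\delta_j$ in $\fb$. If $\nu\in\Supp_{\fb}(\lambda)$ and $(\nu,\alpha)=0$, then $\nu-p\alpha\in\Supp_{\fb}(\lambda)$ for all $p\gg0$.
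\end{lemma}

\begin{proof} We have $(\lambda,\alpha)\in\Z$. Take $T$ large and use the notation of Sections~\ref{SS:verma} and~\ref{SS:swap}. A permutation of the $N+1$ positions changes $l$ only through the number of decreasing pairs among them. Hence passing from $\langle a,a\rangle$ to $\langle a,a\rangle'$ changes $l$ by $N$ modulo $2$. Passing from $\langle a,b\rangle$ to $\langle a,b\rangle'$ with $a\ne b$, or from $\langle a,a\rangle$ to $\langle a+1,a+1\rangle'$, changes it by $N-1$ modulo $2$.

The first change applies to $\nu$, and one of the other two applies to $\lambda$. So (K1) and Proposition~\ref{P:compare} give $c_{\fb}(\nu,\lambda)c_{\fb'}(\nu,\lambda')\le0$. The constant in \eqref{E:odd} is therefore nonzero. Finally, $c_{\fb'}(\nu-p\alpha,\lambda')=0$ for $p\gg0$, because $-\alpha$ is positive for $\fb'$.
\end{proof}

\begin{lemma}\label{L:weyl} Let $\fg$ be orthosymplectic, and let $\fb$ be the ordering in which all $\delta_j$ come first. Let $\Gamma$ be the group of signed permutations of the $\varepsilon_i$. Then $\Gamma\cdot\Supp_{\fb}(\lambda)$ is a finite union of sets $\Supp_{\fb}(\kappa)$.
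\end{lemma}

\begin{proof} We omit $\fb$. It suffices to prove the assertion for $\Supp(\lambda)\cup s\Supp(\lambda)$, where $s$ is a simple transposition or the sign change of $\varepsilon_m$. If $\iota=0$, the sign change comes from an automorphism of $\fg$ which preserves the Borel subalgebra, so $sf(\lambda)=f(s\lambda)$. In all other cases $s$ is the reflection in a root $\beta$ which is also simple for $\so(2M+\iota)$, and $(s\nu)^T=s\nu^T$. By (K2) and Proposition~\ref{P:compare} we may assume that $(\lambda,\beta^\vee)\in\Z_{\le0}$.

Since $s$ permutes the odd positive roots, $sf(\lambda)-f(\lambda)$ is the expansion of $(sP-P)/D_1$. So there is a unique expression
\begin{equation}\label{E:wall}
sf(\lambda)-f(\lambda)=\sum m_\kappa f(\kappa),
\end{equation}
in which the weights $\kappa$ lie below a finite set.

Compare this with the expression (K2) for $sf(\lambda^T)-f(\lambda^T)$. That element is alternating in each block, so the blocks of its constituents are strictly decreasing. The constituents also lie in the integral Weyl group orbit of $\lambda^T$. Hence they have the form $\kappa^T$. By Proposition~\ref{P:compare}, their coefficients satisfy the unitriangular system of equations \eqref{E:wall}, restricted to the weights $\nu$ for which $\nu^T$ is defined. Each $m_\kappa$ is determined by finitely many of these equations. Thus $m_\kappa=m_{\kappa^T}$ for $T\gg0$.

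It follows that $m_\kappa\ge0$. Now $\sum m_\kappa\ch L(\kappa)=(sP-P)/D_0$ is a finite combination of simple $\fg_{\0}$-characters. Hence only finitely many $m_\kappa$ are nonzero.

By (K1) and the parity condition in (K2), no cancellation occurs on the right of \eqref{E:wall}. By (K1) again, $c(\nu,\lambda)c(s\nu,\lambda)\le0$ whenever $s\nu\ne\nu$. So the support of the left side consists of the points of $\Supp(\lambda)\cup s\Supp(\lambda)$ not fixed by $s$. Therefore this union equals $\Supp(\lambda)\cup\bigcup_{m_\kappa>0}\Supp(\kappa)$.
\end{proof}

\section{A Lower Bound for Highest Weight Supermodules}\label{S:vanish}

\subsection{Large Entries}\label{SS:large} Fix $B>0$, and call $a\in\C$ \emph{large} if $|\re a|>B$. Suppose that $\lambda$ has no large entry. For an isotropic root $\alpha$ with $(\lambda,\alpha)\in\Z$ put
\[
Z_\alpha=\sum_a(-1)^{\lfloor\re a\rfloor}e^{-a\alpha}.
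\]
Here $a$ runs over the numbers with $\re a>B$ such that the two nonzero entries of $-a\alpha$ are congruent modulo $\Z$ to the corresponding entries of $\lambda$. Thus $Z_\alpha$ is, up to sign, an exponential divided by $1+e^{-\alpha}$. A basis vector is \emph{free} for an isotropic set $S$ if it occurs in no root of $S$.

The proof of the next lemma uses the action of $\mathfrak{sl}_\infty$ by translation functors, introduced by Brundan \cite{Br}.

\begin{lemma}\label{L:structure} One has $f_{\fb}(\lambda)=\sum_SP_S\prod_{\alpha\in S}Z_\alpha$. The sum runs over the isotropic sets of positive roots $\alpha$ with $(\lambda,\alpha)\in\Z$. Each $P_S$ is a finite combination of exponentials $e^\mu$, where $\mu$ lies in the span of the free basis vectors and has no large entry.
\end{lemma}

\begin{proof} By a \emph{ray} we mean a sequence $a_p=a_0+p$, $p\ge0$, with $B<\re a_0\le B+1$, or, for $\gl$, also the negative of such a sequence. Each large class occurs in exactly one ray. Given a ray, let $F_p$ be the operator which sums over all ways of changing one $\varepsilon$-entry $\pm a_p$ to $\pm a_{p+1}$, or one $\delta$-entry $\pm a_{p+1}$ to $\pm a_p$. For $\gl$ only the plus signs are allowed. Let $E_p$ make the reverse changes.

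Up to a factor $2$, the series $F_pf_{\fb}(\lambda)$ is the part of $\ch(V\oplus V^*)f_{\fb}(\lambda)$ with core $\core(\lambda)+[a_{p+1}]-[a_p]$. On the other hand, $L_{\fb}(\lambda)\otimes(V\oplus V^*)$ is filtered by quotients of the $\Delta_{\fb}(\lambda+\gamma)$, where $\gamma$ is a weight of $V\oplus V^*$. The difference $\core(\lambda+\gamma)-\core(\lambda)$ is zero or involves a class which is not large. Hence $F_pf_{\fb}(\lambda)=0$. Likewise $E_pf_{\fb}(\lambda)=0$.

Now prescribe, at each position, either an entry which is not large, or a sign and a ray. Only finitely many prescriptions occur in $\lambda+\Lambda$. Take the corresponding part of $f_{\fb}(\lambda)$, and truncate each ray at $a_K$, where $K\ge m+n$. Rescale the basis vector for a $\delta$-entry $\pm a_p$ by $(-1)^p$. We obtain an invariant for a product of copies of $\mathfrak{sl}(K+1)$, one for each ray. It lies in a tensor product with a natural module for each large $\varepsilon$-entry and a dual module for each large $\delta$-entry.

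By classical invariant theory, these invariants have a basis consisting of the complete contractions of $\varepsilon$-positions with $\delta$-positions on the same ray. This basis is compatible with increasing $K$. The contractions are, up to sign, the truncations of the products $\prod_{\alpha\in S}Z_\alpha$. This gives the formula, apart from the positivity of $S$.

Suppose that $e^\mu$ occurs in $P_S$. For each $\alpha\in S$ choose an exponent $a_\alpha$ of $Z_\alpha$, with all classes $[a_\alpha]$ distinct. The weight $\mu-\sum a_\alpha\alpha$ determines $S$ and $\mu$, so
\begin{equation}\label{E:generic}
\mu-\sum_{\alpha\in S}a_\alpha\alpha\in\Supp_{\fb}(\lambda).
\end{equation}
Letting one $a_\alpha$ tend to infinity shows that $\alpha$ is positive.
\end{proof}

\subsection{Nonvanishing of Characters} Let $H=\Hom(\Lambda,\C^\times)$. For an isotropic set $S$ put
\[
H_S=\{h\in H\mid e^\alpha(h)=-1\text{ for all }\alpha\in S\}.
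\]
This variety is irreducible, and the only roots which are constant on it are those of $\pm S$. The character of a simple highest weight supermodule $L$ is an exponential times a rational function on $H$, whose denominator is a product of factors $1-e^{-\beta}$ with $\beta$ even. So it makes sense to ask whether $\ch L$ vanishes on $H_S$. For finite dimensional $L$ the answer is contained in \cite{Ser}.

\begin{prop}\label{P:KW} Let $L$ be a simple highest weight supermodule. The largest size of an isotropic set $S$ such that $\ch L$ does not vanish identically on $H_S$ is $\atyp(L)$.
\end{prop}

\begin{proof} Call this largest size $d(L)$. For $\osp$, apply Lemma~\ref{L:weyl} to $L$ to obtain finitely many simple supermodules $L(\kappa)$. Choose $B$ so that the shifted highest weights of $L$ and of the $L(\kappa)$ have no large entry, in any ordering.

Write $L=L_{\fb}(\lambda)$, and multiply the formula of Lemma~\ref{L:structure} by $D_1/D_0$. The term indexed by $S'$ vanishes on $H_S$ unless $S\subseteq\pm S'$. If $S$ has maximal size subject to $P_S\ne0$, then $\ch L$ restricts on $H_S$ to $P_S$ times a nonzero function. Up to sign this function does not depend on $\fb$. Also the exponentials in $P_S$ stay linearly independent on $H_S$. We conclude:
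\begin{itemize}
\item[(i)] $d(L)=\max\{|S|\mid P_S\ne0\}$, and $2d(L)$ is the greatest number of large entries in an element of $\Supp_{\fb}(\lambda)$;
\item[(ii)] for $|S|=d(L)$, the exponentials occurring in $P_S$ do not depend on $\fb$, if the roots of $S$ are taken up to sign.
\end{itemize}
Let $|S|=d(L)$ and let $e^\mu$ occur in $P_S$. We claim that $(\mu,\varepsilon_i)$ and $(\mu,\delta_j)$ have different classes whenever $\varepsilon_i$ and $\delta_j$ are free. Given this, a weight $\nu$ as in \eqref{E:generic} has atypicality $|S|$. Since $\core(\nu)=\core(\lambda)$, the proposition follows.

Suppose first that $(\mu,\varepsilon_i)=(\mu,\delta_j)$. By (ii) we may assume that $\varepsilon_i$ immediately precedes $\delta_j$ in $\fb$. Lemma~\ref{L:tail} applied to $\nu$ gives an element of $\Supp_{\fb}(\lambda)$ with $2d(L)+2$ large entries. This contradicts (i). The same argument applies to each $L(\kappa)$.

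Suppose next that $\fg$ is orthosymplectic and $(\mu,\varepsilon_i)=-(\mu,\delta_j)$. Use the ordering of Lemma~\ref{L:weyl}. Let $\nu'$ be obtained from $\nu$ by changing the sign of its $\varepsilon_i$-entry. Then $\nu'\in\Supp_{\fb}(\kappa)\subseteq\Gamma\cdot\Supp_{\fb}(\lambda)$ for one of the $\kappa$. By (i), $d(L(\kappa))=d(L)$. So $\nu'$ arises from a term of maximal size in the expansion of $f_{\fb}(\kappa)$, for which $\varepsilon_i$ and $\delta_j$ are free. But $(\nu',\varepsilon_i)=(\nu',\delta_j)$, which was excluded in the preceding paragraph.
\end{proof}

\subsection{Traces} Let $M$ be a module in the category $\cO$ of $\fg_{\0}$. For a linear operator $a$ of weight zero on $M$, put $\tau(a)=\sum_\mu\operatorname{tr}(a|M_\mu)e^\mu$. If $u$ and $v$ have weights $\beta$ and $-\beta$, then
\begin{equation}\label{E:cyclic}
\tau(vu)=e^{-\beta}\tau(uv).
\end{equation}
Let $\mathcal A$ be the ring generated by the exponentials and the inverses of $1-e^{-\beta}$, where $\beta$ runs over the even roots.

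\begin{lemma}\label{L:rational} If $a$ has weight zero and lies in a finite dimensional semisimple $\operatorname{ad}\fg_{\0}$-submodule $F$ of $\End_{\C}M$, then $\tau(a)\in\mathcal A$.
\end{lemma}

\begin{proof} Take a finite projective resolution $Q_\bullet\to M$ in $\cO$. Then $F\otimes Q_\bullet$ is a projective resolution of $F\otimes M$. So the evaluation $F\otimes M\to M$ lifts to a chain map $F\otimes Q_\bullet\to Q_\bullet$. By the Hopf trace formula on each weight space, we may assume that $M$ is projective, and then that it is indecomposable. It is now a summand of $F'\otimes\Delta$, where $F'$ is finite dimensional and $\Delta$ is a dominant Verma module. Extending by zero, we may assume $M=F'\otimes\Delta$.

Every $\operatorname{ad}$-finite endomorphism of $\Delta$ comes from $U(\fg_{\0})$ \cite[Kapitel 6]{Jan}. Hence $a$ comes from $\End(F')\otimes U(\fg_{\0})$. Since $\tau$ is multiplicative on tensor products, it remains to treat a PBW monomial of weight zero acting on $\Delta$. We use induction on its degree, starting with $\tau(1)=\ch\Delta$. For $h\in\fh$ the series $\tau(hu)$ is a derivative of $\tau(u)$, and $\mathcal A$ is stable under differentiation. For a root vector, \eqref{E:cyclic} gives $\tau(x_\beta u)=(1-e^{-\beta})^{-1}\tau([x_\beta,u])$, and $[x_\beta,u]$ has smaller degree than $x_\beta u$.
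\end{proof}

\begin{theorem}\label{T:lower} Let $L$ be a simple highest weight supermodule, and let $S$ be an isotropic set with $|S|\le\atyp(L)$. Then $xa+ax\ne\operatorname{id}_L$ for all $x\in\fe_S$ and $a\in\cE(L)$.
\end{theorem}

\begin{proof} By Proposition~\ref{P:KW} there is an isotropic set $S'$ of size $\atyp(L)$ such that $\ch L$ does not vanish on $H_{S'}$. Some element of the Weyl group takes $S$ into $\pm S'$. Since $G_{\0}$ acts on $\cE(L)$, we may therefore assume that $x=\sum_{\alpha\in\pm S'}t_\alpha x_\alpha$.

Suppose that $xa+ax=\operatorname{id}_L$, and let $a_{-\alpha}$ be the component of $a$ of weight $-\alpha$. Take the components of weight zero in the equation and apply \eqref{E:cyclic}. This gives
\[
\ch L=\sum_{\alpha\in\pm S'}t_\alpha(1+e^{-\alpha})\,\tau(x_\alpha a_{-\alpha}).
\]
By Lemma~\ref{L:rational} the traces on the right are regular at the generic point of $H_{S'}$. Hence $\ch L$ vanishes on $H_{S'}$, a contradiction.
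\end{proof}

\section{Primitive Ideals and Central Characters}\label{S:prim}

\subsection{Harish-Chandra Bimodules} Let $U_0=U([\fg_{\0},\fg_{\0}])$. A \emph{Harish-Chandra bimodule} is a finitely generated $U_0$-bimodule on which the adjoint action is locally finite. Fix a nilpotent orbit $\mathbb O$ of $[\fg_{\0},\fg_{\0}]$. Let $\mathcal W$ be its finite $W$-algebra, and let $C$ be the centralizer of a corresponding $\mathfrak{sl}(2)$-triple, a reductive group. Consider the Harish-Chandra bimodules whose associated variety lies in $\overline{\mathbb O}$. Call such a bimodule \emph{small} if its associated variety lies in $\overline{\mathbb O}\setminus\mathbb O$.

We use the following result of Losev \cite[Theorem 1.3.1]{Lo}. There is an exact tensor functor $X\mapsto X_\dagger$ from Harish-Chandra bimodules to $C$-equivariant $\mathcal W$-bimodules. If $X$ has associated variety in $\overline{\mathbb O}$, then
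\begin{itemize}
\item $X_\dagger$ is finite dimensional, and it is zero exactly when $X$ is small;
\item every $C$-stable sub-bimodule of $X_\dagger$ equals $Y_\dagger$ for a sub-bimodule $Y\subseteq X$.
\end{itemize}

\begin{theorem}\label{T:transfer} Let $L$ be a simple highest weight supermodule with annihilator $J$, and put $A=U(\fg)/J$. Let $M$ be any supermodule with annihilator $J$, and let $F\subseteq\cE(M)$ be finite dimensional. Then there are an $A$-sub-bimodule $X\subseteq\cE(M)$ containing $1$ and $F$, and an $A$-bimodule homomorphism $\phi:X\to\cE(L)$ with $\phi(1)=1$.
\end{theorem}

\begin{proof} In this proof we disregard parity. The ring $A$ is prime, since $L$ is a faithful simple module. The center of $\fg_{\0}$ acts semisimply on $L$ with finitely many weights, so $A$ is a Harish-Chandra bimodule.

Let $L_0$ be a simple $\fg_{\0}$-quotient of $L$. By coinduction, $L$ embeds as a $\fg_{\0}$-module in $\bigwedge(\fg_{\1})^*\otimes L_0$. Tensoring with a finite dimensional module does not enlarge the associated variety of the annihilator. Hence the associated variety of $A$ is that of the primitive ideal $\operatorname{Ann}_{U_0}L_0$. By \cite{Jos} it is the closure of one orbit $\mathbb O$, which we use to define $\dagger$.

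Enlarge $F$ so that it is graded, contains $1$, and is stable under the adjoint action of $\fg$. Put $X=AF=FA$. This is a Harish-Chandra bimodule with associated variety $\overline{\mathbb O}$, and $A\subseteq X$.

\smallskip
\emph{Step 1: small bimodules.} Let $Y$ be a small $A$-bimodule. It is finitely generated on the right. So the quotient of $A$ by the left annihilator of $Y$ embeds in a finite direct sum of copies of $Y$. Comparing Gelfand--Kirillov dimensions shows that this annihilator is nonzero. The same holds on the right. If $Y$ is a small $U_0$-sub-bimodule of $A$, then $AYA$ is small as well. As $A$ is prime, it follows that $Y=0$.

\smallskip
\emph{Step 2: the algebra $A_\dagger$ is semisimple.} Its radical is $C$-stable, so it equals $Y_\dagger$ for some $Y\subseteq A$. Replacing $Y$ by $AYA$ does not change $Y_\dagger$, so we may assume that $Y$ is an ideal. Some power of $Y$ is small, hence zero by Step 1. Since $A$ is prime, $Y=0$.

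\smallskip
\emph{Step 3: splitting off a complement.} By Step 2 the inclusion $A_\dagger\subseteq X_\dagger$ has an $A_\dagger$-bimodule retraction. The retractions form an affine space on which the reductive group $C$ acts, so one of them is $C$-equivariant. Its kernel is $Y_\dagger$ for some $Y\subseteq X$, and again we may assume $Y=AYA$. Then $Y\cap A$ and $X/(Y+A)$ are small. By Step 1, $A$ embeds in $\bar X=X/Y$. Moreover the left and right annihilators of $\bar X/A$ intersect in a nonzero ideal $K$. Thus $K\bar X\subseteq A$ and $\bar XK\subseteq A$.

\smallskip
\emph{Step 4: $\bar X$ acts on $L$.} Since $L$ is simple and faithful, $KL=L$ and no nonzero vector is killed by $K$. Let $b\in\bar X$ and $v=\sum k_jv_j\in L$, with $k_j\in K$. The vector $w=\sum(bk_j)v_j$ satisfies $kw=(kb)v$ for all $k\in K$, and this property determines it. Define $\phi(b)v=w$. The same property shows that $\phi$ is a bimodule homomorphism with $\phi(1)=1$. In particular $\phi$ commutes with $\operatorname{ad}\fg_{\0}$, so its image lies in $\cE(L)$. Compose it with $X\to\bar X$.
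\end{proof}

\subsection{Schur Functors} We turn to the upper bound. Fix $k<r$. Let $V'$ be the natural supermodule of the subalgebra $\fg'\subset\fg$ obtained by omitting $\varepsilon_i$ and $\delta_i$ for $i\le k+1$. Thus $\dim V'=\dim V-(s|s)$, where $s=k+1$ for $\gl$ and $s=2k+2$ for $\osp$. Recall from \cite{BR} that $S_\pi(\C^{p|q})=0$ exactly when $\pi_{p+1}>q$, and that otherwise it is a simple $\gl(p|q)$-supermodule.

\begin{lemma}\label{L:schur} If $S_\pi(V')=0$, then $\zeta_{k+1},\dots,\zeta_r\in I(S_\pi(V))$.
\end{lemma}

\begin{proof} Assume $S_\pi(V)\ne0$, and regard it first as a $\gl(V)$-supermodule. Hook Schur functions have the cancellation property, so its character restricts to that of $S_\pi(V')=0$ on each $H_S$ with $|S|=s$. By Proposition~\ref{P:KW} its atypicality $t$ is less than $s$.

For a finite dimensional simple $\gl(V)$-supermodule of atypicality $t$, the ideal $I$ is the kernel of restriction to $\gl(t|t)$, that is, $(\gamma_j\mid j>t)$. This is shown in the proof of \cite[Theorem 4.8.1]{BKN2}. (The translation equivalences used there preserve $I$, since each of the two supermodules is a summand of a tensor product with the other.) Restricting \eqref{E:homotopy} to $\fg_{\1}$ gives $\gamma_j\in I(S_\pi(V))$ for all $j\ge s$. This proves the lemma except for the Pfaffian.

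So let $\fg=\osp(2m|2n)$ with $k<m\le n$, and put $d=2n-2m+1$. We have $\pi_1\ge2n-2k-1\ge d$. Hence $S_\pi(V)$ is a summand of $S^d(V)\otimes V^{\otimes(|\pi|-d)}$, and it suffices to show $\zeta_m\in I(S^d(V))$.

Let $q\in S^2(V)$ be the invariant and let $\partial$ be the Laplacian, normalized so that $[\partial,q]=4(p+m-n)$ on $S^p(V)$. The operator $\partial q$ on $S^p(V)$ preserves the filtration by powers of $q$. Its eigenvalues on the layers are $4(j+1)(p-j+m-n)$, where $0\le2j\le p$. They are nonzero for $p\ge d$. So $q:S^p(V)\to S^{p+2}(V)$ is a split injection for all $p\ge d$. Consequently $S^d(V)$ is a direct summand of the algebra $\mathcal B=S(V)/(q-1)$.

Now $\mathcal B$ is the coordinate ring of the supersphere, the affine homogeneous space $SOSp(2m|2n)/SOSp(2m-1|2n)$. By Shapiro's lemma, the map $R\to\HH^{\bullet}(\fg,\fg_{\0};\mathcal B)$ is restriction to $\osp(2m-1|2n)$. For $y$ in this subalgebra $y^2$ is singular on $V_{\0}$, so $\zeta_m$ maps to zero. Hence there is an odd equivariant polynomial map $\eta:\fg_{\1}\to\mathcal B$ with $y\,\eta(y)=\zeta_m(y)$. Multiplication by $\eta(y)$ satisfies \eqref{E:homotopy} on $\mathcal B$. Thus $\zeta_m\in I(\mathcal B)\subseteq I(S^d(V))$.
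\end{proof}

\subsection{Central Elements} The lemma passes to infinite dimensional supermodules by way of the center.

\begin{theorem}\label{T:upper} Let $M$ be a supermodule on which $Z(\fg)$ acts by the central character of $\Delta_{\fb}(\lambda)$, and let $k=\atyp(\lambda)$. Then $\zeta_{k+1},\dots,\zeta_r\in I(M)$.
\end{theorem}

\begin{proof} Assume $k<r$. Let $u_i$ and $v_j$ be the $\varepsilon$-entries and $\delta$-entries of a weight $\nu$ for $\gl$, and their squares for $\osp$. Consider the supersymmetric Schur function in $(u/v)$ for the rectangle with $m-k$ rows and $n-k$ columns. It is a polynomial in the power sums \eqref{E:power}, so it defines an element $z\in Z(\fg)$. For $\osp$ this element is invariant under $O(2m+\iota)$, by the injectivity of the Harish-Chandra homomorphism.

After $k$ pairs $u_i=v_j$ are cancelled, the function equals $\prod(u_i-v_j)$ over the remaining variables \cite{BR}. Therefore $z$ acts on $M$ by a nonzero scalar, and it acts by zero on $\Delta_{\fb}(\nu)$ whenever $\atyp(\nu)>k$.

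Choose an ordering in which the roots $\alpha_i=\varepsilon_i-\delta_i$, $i\le k+1$, are simple, and put $x=\sum x_{\alpha_i}$. The Duflo--Serganova functor $\DS_x=\ker x/\operatorname{im}x$ is symmetric monoidal. It takes $V$, $\fg$ and $U(\fg)$ to $V'$, $\fg'$ and $U(\fg')$ \cite{DS,GHSS}. We claim that the class $z'\in Z(\fg')$ of $z$ is zero.

To see this, let $\eta$ be any weight of $\fg'$, extended by zero. In the simple $\fg$-supermodule of highest weight $\eta$ the weights $\eta-\alpha_i$ do not occur. So its highest weight vector survives in $\DS_x$, as a highest weight vector for $\fg'$. It is killed by $z'$, because $\eta+\rho$ is orthogonal to all $\alpha_i$. Hence the Harish-Chandra image of $z'$ is zero, and $z'=0$.

By symmetrization, the adjoint supermodule $U(\fg)$ is a direct summand of $\bigoplus_d T_d$. Here $T_d=V^{\otimes d}\otimes(V^*)^{\otimes d}$ for $\gl$, and $T_d=V^{\otimes2d}$ for $\osp$. The components $z_d\in T_d$ of $z$ are invariants whose classes in $\DS_x$ vanish. Let $\Sigma$ be the symmetric group permuting the factors $V$. Let $\omega_d\in T_d$ be the identity of $V^{\otimes d}$, respectively the $d$th tensor power of the invariant in $V\otimes V$.

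We apply the fundamental theorems of invariant theory for the general linear and orthosymplectic supergroups \cite{BR,LZ1,LZ2}. The first gives $z_d=\theta\omega_d$ for some $\theta\in\C\Sigma$. Applying $\DS_x$, we find that $\theta$ kills the corresponding tensor for $V'$. By the second, such a $\theta$ lies, modulo the relations which hold in all dimensions, in the sum of the two-sided ideals of $\C\Sigma$ indexed by the $\pi$ with $S_\pi(V')=0$.

Thus $z$ is the image, under a $\fg$-homomorphism to $U(\fg)$, of an invariant in a finite sum of supermodules $S_\pi(V)\otimes F$ with $S_\pi(V')=0$. By Lemma~\ref{L:schur}, $\zeta_jz=0$ in $\HH^{\bullet}(\fg,\fg_{\0};U(\fg))$ for all $j>k$. The map $U(\fg)\to\End_{\C}M$ sends $z$ to a nonzero multiple of $\operatorname{id}_M$, so $\zeta_j\in I(M)$.
\end{proof}

\section{Support Varieties for Simple Supermodules}\label{S:main}

\subsection{} The two bounds can now be combined.

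\begin{theorem}\label{T:main} Let $\fg$ be $\gl(m|n)$, $\osp(2m|2n)$ or $\osp(2m+1|2n)$, and let $r=\min(m,n)$. Let $M$ be any simple $\fg$-supermodule, or more generally any supermodule with primitive annihilator. Put $k=\atyp(M)$. Then:
\begin{enumerate}
\item[(a)] $I(M)=(\zeta_{k+1},\dots,\zeta_r)$. In particular $\Vg(M)\cong\mathbb{A}^k$, and the image of $R$ in $\Ext^{\bullet}_{(\fg,\fg_{\0})}(M,M)$ is a polynomial ring in $k$ variables.
\item[(b)] $\Vr(M)$ consists of the $x\in\fe_{\1}$ with at most $k$ nonzero coordinates. It is a union of $\binom rk$ subspaces of dimension $k$, and it is the preimage of $\Vg(M)$ under $\fe_{\1}\to\operatorname{MaxSpec}R$.
\end{enumerate}
\end{theorem}

\begin{proof} By Section~\ref{SS:atyp} there is a simple highest weight supermodule $L$ with the same annihilator as $M$. Let $S$ be an isotropic set of size $k$, and let $x\in\fe_S$. Suppose that $xa+ax=\operatorname{id}_M$ for some $a\in\cE(M)$. Theorem~\ref{T:transfer} with $F=\C a$ gives $x\phi(a)+\phi(a)x=\operatorname{id}_L$. This contradicts Theorem~\ref{T:lower}, so no such $a$ exists.

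By \eqref{E:homotopy}, every $\zeta\in I(M)$ therefore vanishes on $\fe_S$. By \eqref{E:kernel}, $I(M)\subseteq(\zeta_{k+1},\dots,\zeta_r)$. Theorem~\ref{T:upper} gives the opposite inclusion. This proves (a).

The first paragraph also shows that $\Vr(M)$ contains every $x\in\fe_{\1}$ with at most $k$ nonzero coordinates. By (a) and \eqref{E:kernel} these points map into $\Vg(M)$. If $x$ has exactly $j>k$ nonzero coordinates, then $\zeta_j(x)\ne0$ and $\zeta_j\in I(M)$. So $x$ does not map into $\Vg(M)$, and \eqref{E:homotopy} shows that $x\notin\Vr(M)$. This proves (b).
\end{proof}

\subsection{} For finite dimensional $M$ the theorem specializes to the calculations of \cite[Theorem 4.8.1]{BKN2} and \cite{Kuj}. In general it shows that the atypicality of a simple supermodule is determined by the action of $R$ on its self-extensions. For example, a simple supermodule $M$ is typical if and only if $\Ext^{i}_{(\fg,\fg_{\0})}(M,M)=0$ for $i\gg0$.

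The theorem also determines the support varieties of the translates of $M$.

\begin{corollary} Let $M$ be as in Theorem~\ref{T:main}, and let $E$ be a finite dimensional supermodule which is semisimple over $\fg_{\0}$. Then
\[
\Vg(M\otimes E)=\Vg(M)\cap\Vg(E).
\]
\end{corollary}

\begin{proof} The inclusion $\subseteq$ follows from \eqref{E:homotopy}. For the other inclusion we may assume that $E$ is indecomposable, so that $\cE(M\otimes E)=\cE(M)\otimes\End_{\C}E$. By \cite[Theorem 1.2.1]{GGNW}, the variety $\Vg(E)$ is the image of $\Vr(E)$. By Theorem~\ref{T:main}(b), a point of the right side is thus the image of some $x\in\Vr(M)\cap\Vr(E)$.

Then $E$ has a one dimensional trivial direct summand over $\langle x\rangle$ \cite[Proposition 5.2.1]{BKN1}. A solution of $xa+ax=\operatorname{id}$ in $\cE(M\otimes E)$ would give one in $\cE(M)$, by inclusion of and projection onto this summand. Hence $x\in\Vr(M\otimes E)$. By \eqref{E:homotopy} its image lies in $\Vg(M\otimes E)$.
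\end{proof}

It is natural to expect that $\dim\Vg(L)=\atyp(L)$ also holds for all simple supermodules $L$ of $D(2,1;\alpha)$, $G(3)$ and $F(4)$. We have not proved this. For these algebras super duality leads to infinite dimensional Lie algebras, to which the argument of Section~\ref{S:char} does not apply.

\end{document}
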